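\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathbb H}
\newcommand{\oo}{\mathbb O}
\newcommand{\Aa}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\SL}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\Omega}
\newcommand{\m}{\mathbf m}
\newcommand{\dibar}{\overline\partial}

\begin{document}

\title{Fueter theorems of higher rank over alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

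\begin{abstract}
We prove a Fueter Theorem beyond the quadratic cone. The variable ranges over a central simple Jordan subalgebra $M$ of a real alternative algebra, for instance over all quaternionic $n\times n$ matrices, and the Laplacian is replaced by the Cayley operator $N(\partial)$ of $M$. If $M$ has rank $r$ and even Peirce constant $d$, we show that for every $j<r$ the power $N(\partial)^{jd/2}$ maps the slice functions induced by holomorphic functions of $j$ complex variables to solutions of a Cauchy-Riemann system of order $j$. On spectral balls, every slice solution is obtained in this way. For slice-regular functions ($j=1$) we prove surjectivity on all connected spectral domains, uniqueness of the Fueter operator, and its non-existence for odd $d$. The main tool is a reciprocity formula between the Cayley operators of ranks $r$ and $j$.
\end{abstract}

\maketitle

\section{Introduction}

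This work extends the Fueter Theorem to variables that are not quadratic over the reals. Fueter \cite{Fueter} found that the Laplacian of $\R^4$ turns the quaternionic function induced by a holomorphic function into a solution of the Cauchy-Riemann-Fueter equation. Sce \cite{Sce} and Qian \cite{Qian} treated the paravector space of a Clifford algebra, and Dentoni and Sce \cite{DS} the octonions. The theorem was then given an integral form and inverted \cite{CSS1,CSS2}. It was also extended to hypercomplex subspaces of alternative *-algebras \cite{P22}, to partial-slice functions \cite{XS,HSX1,HSX2}, to $T$-regular functions \cite{GS} and, one variable at a time, to functions of several variables \cite{Binosi}. Perotti \cite{Trees} obtained a general form on hypercomplex subspaces, with one Fueter Theorem for each non-trivial odd partition, by means of Dunkl operators.

In all these results each variable lies in the quadratic cone of the algebra $\Aa$, where $x^2=t(x)x-n(x)$ with $t(x)$ and $n(x)$ real. For most algebras this cone is a thin set. Yet a power series $\sum_m x^ma_m$ makes sense on the whole algebra, and the functions induced there by holomorphic functions are classical objects \cite{Rinehart}. It is therefore natural to ask whether the Fueter Theorem holds on the algebra itself.

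We show that it does on every simple algebra other than $\R$ and $\C$. More generally, we let the variable range over a \emph{Jordan subspace} $M$ of $\Aa$, that is, a central simple subalgebra for the product $\frac12(xy+yx)$. Such a space has a rank $r$, a Peirce constant $d$ and a norm polynomial $N$ of degree $r$. Hypercomplex subspaces have rank two, and for them $N(\partial)$ is the Laplacian up to a constant factor.

In higher rank the two classical function spaces become two chains,
\[
\SL_1\subseteq\SL_2\subseteq\cdots\subseteq\SL_r,\qquad
\M_1\subseteq\M_2\subseteq\cdots\subseteq\M_{r-1}.
\]
The functions in $\SL_j$ are induced by holomorphic functions of $j$ complex variables, so that $\SL_1$ is the space of slice-regular functions. We call the elements of $\SL_r$ slice functions. The functions in $\M_j$, called \emph{monogenic of level $j$}, solve an explicit system of order $j$ with constant coefficients. On a hypercomplex subspace, $\M_1$ is the usual space of monogenic functions. Given an open set $D\subseteq\C$ invariant under conjugation, let $\OO_D$ be the set of elements of $M$ whose eigenvalues lie in $D$. Our main result collects Theorems \ref{teo:fueter}, \ref{teo:inverse}, \ref{teo:levelone} and \ref{teo:unique}.

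\begin{theorem*}[Higher rank Fueter Theorem]
Let $M$ be a Jordan subspace of rank $r$ and Peirce constant $d$.
\begin{itemize}
\item[(i)] If $d$ is even and $1\le j<r$, then
\[
N(\partial)^{jd/2}:\SL_j(\OO_D)\longrightarrow\M_j(\OO_D)\cap\SL_r(\OO_D).
\]
\item[(ii)] This map is onto if $D$ is a disc with real centre or $D=\C$. For $j=1$ it is onto for every connected $D$, and its kernel consists of the slice-regular polynomials of degree less than $rd/2$.
\item[(iii)] Let a scalar operator with constant coefficients map $\SL_1(M)$ into $\M_1(M)$. If $d$ is even, its action on $\SL_1(M)$ factors through $N(\partial)^{d/2}$. If $d$ is odd, it vanishes on $\SL_1(M)$.
\end{itemize}
\end{theorem*}

Thus a Jordan subspace with $d$ even carries $r-1$ Fueter Theorems. For $r=2$ we recover those of Fueter, Sce and Dentoni-Sce. Every central simple associative algebra has $d=2$. Hence the parity obstruction, which forces a fractional Laplacian on the paravectors of $\R_{2m}$, disappears on the whole Clifford algebra. On quaternionic matrices the theorem produces solutions of the overdetermined Cauchy-Fueter system in several quaternionic variables (Corollary \ref{cor:several}).

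The proof rests on a reciprocity formula (Theorem \ref{teo:reciprocity}). It expresses $N(\partial)^{jd/2}$, acting in rank $r$, as a dual Radon transform of the $(rd/2)$-th power of the Cayley operator of rank $j$. In rank two, the link between the Fueter-Sce map and the dual Radon transform is known \cite{CLSS,DDG}. For Hermitian matrices and $j=1$, the integrals involved are those of the Hermite-Genocchi formula, and related splines occur in \cite{Olshanski}. Our tools come from the analysis of Faraut and Kor\'anyi \cite{FK,FK90}, where the scalar solutions of our systems appear as the representations attached to the discrete Wallach points. The kernel identity \eqref{eq:kernel}, which governs the case $j=1$, is a direct consequence of the classical Cayley identity. To our knowledge, the reciprocity formula and the Fueter Theorems of rank $r>2$ stated above are new.

Our results have three limits. They do not contain the multi-axial theorems of \cite{Trees}, which extend the rank two theory in another direction. For $j\ge2$ we prove surjectivity only on discs and on $\C$. For odd $d$ we do not construct a non-local operator in the spirit of \cite{Qian}.

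The paper is organized as follows. Section \ref{sec:pre} introduces Jordan subspaces and states the facts we take from \cite{FK}. Section \ref{sec:spaces} defines the spaces $\SL_j$ and $\M_j$. Section \ref{sec:main} proves the reciprocity formula, the Fueter Theorem and its inverse, and the sharper results for slice-regular functions. It ends with examples over quaternionic matrices, Clifford algebras and octonions.

\section{Preliminaries}\label{sec:pre}

Throughout, $\Aa$ is a finite-dimensional real alternative algebra with unity $1$, $\Aa_\C$ is its complexification, and $\{w_\alpha\}$ is a real basis of $\Aa$. No involution is needed. We set $x\circ y=\frac12(xy+yx)$ and write $L_x$ for left multiplication by $x$. The alternative law $L_{x^2}=L_x^2$ gives
\begin{equation}\label{eq:L}
2L_{x\circ y}=L_xL_y+L_yL_x.
\end{equation}

\subsection{Jordan subspaces}

\begin{definition}
A \emph{Jordan subspace} of $\Aa$ is a real subspace $M$ with $\R\subsetneq M$, closed under $\circ$, such that the complex Jordan algebra $M_\C$ is simple.
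\end{definition}

Closure under $\circ$ says exactly that real polynomials map $M$ into itself. By \cite[Ch.~VIII]{FK}, $M_\C=V_\C$ for a simple Euclidean Jordan algebra $V$, which we fix. Let $r\ge2$ be its rank and $d$ its Peirce constant. We put
\[
k=d/2,\qquad \nu=\dim V/r=1+(r-1)k.
\]
Each $x\in M_\C$ has $r$ eigenvalues. Their sum $t(x)$ and their product $N(x)$ are polynomials, real on both $M$ and $V$. The bilinear form $(x|y)=t(x\circ y)$ is positive definite on $V$. The gradient of $N$ with respect to this form is the adjugate $x^\#=N(x)x^{-1}$.

A polynomial $q$ on $M_\C$, with values in $\C$ or in $M_\C$, defines a differential operator by
\[
q(\partial)\big(e^{(x|\xi)}a\big)=e^{(x|\xi)}q(\xi)a,\qquad a\in\Aa_\C.
\]
We call $N(\partial)$ the \emph{Cayley operator} of $M$.

\begin{examples}
(i) A hypercomplex subspace of dimension $n+1\ge3$ of a *-algebra \cite{P22,Trees} has $r=2$, $d=n-1$, $N(x)=xx^c$ and $x^\#=x^c$. Here $N(\partial)=\frac14\Delta_M$ and $\partial^\#=\frac12\dibar_M$, where $\dibar_M$ is the Cauchy-Riemann operator.

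(ii) If $\Aa$ is central simple and associative, of dimension $r^2>1$, then $M=\Aa$ has rank $r$ and $d=2$, and $N$ is the reduced norm.

(iii) Hermitian $r\times r$ matrices over $\R$, $\C$, $\hh$ have $d=1,2,4$, respectively.
\end{examples}

\subsection{Frames and Peirce subalgebras}

A \emph{frame} is an ordered system $(c_1,\ldots,c_r)$ of orthogonal primitive idempotents of $V$. Every element of $V$ lies in the span of a frame, and the compact group $K=\operatorname{Aut}(V)$ is transitive on frames \cite[Chs.~III, IV]{FK}. For $I\subseteq[r]=\{1,\ldots,r\}$ we set $c_I=\sum_{i\in I}c_i$.

Let $\G_j$ be the set of idempotents of $V$ of trace $j$, with its $K$-invariant probability measure $dc$. For $c\in\G_j$, the space $V_c=\{x\in V: c\circ x=x\}$ is a simple Euclidean Jordan algebra of rank $j$, with Peirce constant $d$ if $j\ge2$. Its objects carry a subscript, as in $N_c$ and $\nu_c=1+(j-1)k$. We write $\pi_c$ for the orthogonal projection onto $V_c$. By \eqref{eq:L}, $L_c$ is a projection and $L_v=L_cL_vL_c$ for $v\in V_c$. Hence
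\begin{equation}\label{eq:orth}
L_wL_v=0\qquad\text{for } v\in V_c,\ w\in V_{1-c}.
\end{equation}

\subsection{Polynomials on Jordan algebras}

Let $\PP$ be the space of complex polynomials on $V$. For $q\in\PP$, let $q^*$ be the polynomial equal to $\overline q$ on $V$. The Fischer product is $\langle p,q\rangle=(p(\partial)q^*)(0)$. The Shilov boundary $\Sigma$ is the set of points $\sum\zeta_ic_i$, with $(c_i)$ a frame and $\zeta$ in the torus $\T^r$. A compact group of linear maps acts transitively on $\Sigma$, and we write $\langle\,,\rangle_\Sigma$ for the $L^2$ product of the invariant probability measure. Both products extend componentwise to $V_\C$-valued polynomials.

For integers $\m=(m_1\ge\cdots\ge m_r\ge0)$, put
\[
(s)_\m=\prod_{i=1}^r\big(s-(i-1)k\big)_{m_i},\qquad
N_\m=\prod_{i=1}^r\big(N_{c_{[i]}}\circ\pi_{c_{[i]}}\big)^{m_i-m_{i+1}},
\]
where $(s)_m$ is the rising factorial, $m_{r+1}=0$, and a frame has been fixed. We write $\m+l$ for $(m_1+l,\ldots,m_r+l)$. The following facts are standard; see \cite[Chs.~VI, X, XI]{FK}.

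\begin{itemize}
\item[(P1)] $\PP=\bigoplus_\m\PP_\m$, where $\PP_\m$ is generated by $N_\m$ under the connected structure group of $V$. These modules are irreducible, pairwise inequivalent and $K$-invariant, and $N\PP_\m=\PP_{\m+1}$. Restriction to $V_c$, $c\in\G_j$, maps $\PP_\m$ to the corresponding space of $V_c$ if $m_{j+1}=0$, and to zero otherwise. (Restriction is the Fischer adjoint of $p\mapsto p\circ\pi_c$, which preserves the types $\m$.)
\item[(P2)] The $\PP_\m$ are orthogonal for both products, and $\langle p,q\rangle=(\nu)_\m\langle p,q\rangle_\Sigma$ for $p\in\PP$, $q\in\PP_\m$.
\item[(P3)] The integral of a function $h$ over $\Sigma$ is the mean over frames of
\[
\frac1{Z_r}\int_{\T^r}h\Big(\sum\zeta_ic_i\Big)W_r(\zeta)\,d\zeta,\qquad W_r(\zeta)=\prod_{i<l}|\zeta_i-\zeta_l|^{2k}.
\]
Here $d\zeta$ is normalized Haar measure and $Z_r=\int_{\T^r} W_r\,d\zeta$. For integer $k$, Dyson's identity \cite{Good} gives $Z_r=(rk)!/k!^r$.
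\item[(P4)] For $p\in\PP_\m$,\quad $p(\partial)N(x)^{-s}=(-1)^{|\m|}(s)_\m\,p(x^{-1})N(x)^{-s}$.
\end{itemize}

If $k$ is an integer, then $(\nu)_\m=\prod_i(m_i+(r-i)k)!/((r-i)k)!$. Consequently, for $c\in\G_j$ and $m_{j+1}=0$,
\begin{equation}\label{eq:pochhammer}
(\nu)_{\m+jk}=\prod_{i=1}^j\frac{(m_i+(r+j-i)k)!}{((j-i)k)!}=(\nu_c)_{\m+rk},
\end{equation}
where $\m$ has $r$ entries on the left and $j$ entries on the right.

\section{Function spaces of higher rank}\label{sec:spaces}

\subsection{Slice functions}\label{sec:slice}

From now on $D\subseteq\C$ is open and invariant under conjugation. The set $\OO_D\subseteq M$ is open, and so is the set $\widehat\OO_D$ of elements of $M_\C$ with all eigenvalues in $D$. If $x\in M_\C$ has distinct eigenvalues $\lambda_i$, then $x=\sum\lambda_ic_i$, where the idempotent $c_i\in M_\C$ is the residue of $(z-x)^{-1}$ at $\lambda_i$.

\begin{definition}
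Let $1\le j\le r$. A \emph{stem function of level $j$} is a holomorphic function $F:D^j\to\Aa_\C$, symmetric in the last $j-1$ variables, with $F(\bar z)=\overline{F(z)}$. It induces the function
\begin{equation}\label{eq:induced}
\I_j(F)(x)=\sum_{i=1}^r\ \sum_{S\subseteq[r]\setminus\{i\},\ |S|=j-1}c_i\,F(\lambda_i;\lambda_S).
\end{equation}
We denote by $\SL_j(\OO_D)$ the space of these functions on $\OO_D$. The elements of $\SL_1(\OO_D)$ are called \emph{slice-regular}, and those of $\SL_r(\OO_D)$ \emph{slice functions}.
\end{definition}

The function \eqref{eq:induced} extends holomorphically to $\widehat\OO_D$. Indeed, with contours in $D$ around the eigenvalues,
\[
\sum_{i_1,\ldots,i_j}c_{i_1}F(\lambda_{i_1},\ldots,\lambda_{i_j})
=\frac1{(2\pi \sqrt{-1})^j}\oint (z_1-x)^{-1}\prod_{a=2}^jt\big((z_a-x)^{-1}\big)F(z)\,dz.
\]
By inclusion-exclusion, $\I_j(F)$ is a linear combination of such integrals for the restrictions of $F$ to diagonals. Conjugation permutes the pairs $(\lambda_i,c_i)$ when $x\in M$, so $\I_j(F)$ is $\Aa$-valued on $\OO_D$. We also use \eqref{eq:induced} for functions $F$ without the reality condition.

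Summing a stem function over subsets of the variables shows that $\SL_j\subseteq\SL_{j+1}$. Polynomial stem functions of level $j$ induce exactly the sums of the functions
\[
x^{m_1}\,t(x^{m_2})\cdots t(x^{m_j})\,a,\qquad a\in\Aa.
\]
On a hypercomplex subspace, $x=\alpha+J\beta$ has eigenvalues $\alpha\pm\sqrt{-1}\beta$ and idempotents $\frac12(1\mp\sqrt{-1}J)$. Therefore $\SL_1$ is the space of slice-regular functions of \cite{GP}.

We shall use two simple properties.
\begin{itemize}
\item[(S1)] \emph{Near any point of $\widehat\OO_D$, $\I_j(F)$ is a uniform limit of functions induced by polynomials.} Enclose the eigenvalues in disjoint closed discs, apply Runge's theorem in each variable, symmetrize, and use the integrals above.
\item[(S2)] \emph{If $D$ is connected, then $\I_r(F)$ on $\OO_D$ determines $F$.} The set $D$ contains a real point $x_0$. If $\I_r(F)=0$ on $\OO_D$, it vanishes near $x_0$ in $M_\C$. By \eqref{eq:orth}, $c\,F(\lambda)=0$ for all $c\in\G_1$ and all $\lambda$ near $(x_0,\ldots,x_0)$. Summing over a frame gives $F=0$.
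\end{itemize}

\subsection{Monogenic functions}

For $1\le j\le r-1$ and $a\in M$, consider the homogeneous polynomial of degree $j$
\[
Q_{j,a}(\xi)=\frac{d^{\,r-1-j}}{ds^{\,r-1-j}}\Big|_{s=0}(\xi+sa)^\#.
\]

\begin{definition}
A smooth function $u:\OO\to\Aa$, with $\OO\subseteq M$ open, is \emph{monogenic of level $j$} if $Q_{j,a}(\partial)u=0$ for every $a\in M$. We write $u\in\M_j(\OO)$.
\end{definition}

The level one system has order one. It contains the equation $(t(\partial)-\partial)u=0$, obtained for $a=1$, and it is the equation $\dibar_Mu=0$ on a hypercomplex subspace. The level $r-1$ system is the single equation $\partial^\#u=0$, whose operator is a factor of $N(\partial)$.

By polarization, the level $j$ system involves all the partial derivatives of order $r-1-j$ of $\xi^\#$. Euler's identity then gives $\M_j\subseteq\M_{j+1}$. We call \emph{minors of size $j+1$} the elements of the span of the partial derivatives of order $r-1-j$ of $N$. Differentiating $L_\xi L_{\xi^\#}=N(\xi)$ that many times, we get
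\begin{equation}\label{eq:minors}
\mu(\partial)u=0\qquad\text{for $u\in\M_j$ and every minor $\mu$ of size $j+1$.}
\end{equation}
In particular $N(\partial)u=0$.

\begin{proposition}\label{pro:planewave}
Let $c\in\G_j$, $j<r$, and let $g$ be a polynomial on $V_c$ with values in $V_c\otimes\C$. Then $(g\circ\pi_c)w$ solves the level $j$ system for every $w\in\Aa_\C$.
\end{proposition}

\begin{proof}
The quadratic representation of $c+s(1-c)$ acts as $1$, $s$, $s^2$ on $V_c$, on the Peirce $\frac12$-space of $c$ and on $V_{1-c}$, respectively. It multiplies $N$ by $s^{2(r-j)}$. Let $\xi\in V_c$, and let each of $b_1,\ldots,b_{r-j}$ lie in one of the three spaces. Comparing powers of $s$, we see that $\partial_{b_1}\cdots\partial_{b_{r-j}}N(\xi)=0$ unless all the $b_i$ lie in $V_{1-c}$.

Since $(Q_{j,a}(\xi)|b)=\partial_a^{r-1-j}\partial_bN(\xi)$, it follows that $Q_{j,a}(\xi)\in V_{1-c}\otimes\C$. The action of $Q_{j,a}(\partial)$ on a function of $\pi_cx$ depends only on the restriction of $Q_{j,a}$ to $V_c$. We conclude by \eqref{eq:orth}.
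\end{proof}

\subsection{Equivariant polynomial maps}

Let $\E$ be the space of polynomial maps $V\to V_\C$ that commute with $K$. The Peirce reflections of the idempotents of a frame belong to $K$, and their common fixed space is the span of the frame. So every $\psi\in\E$ preserves the complex span of each frame. Since $K$ is transitive on frames, $\psi=\I_r(\psi^\flat)$ for a unique scalar polynomial $\psi^\flat$, symmetric in the last $r-1$ variables. Conversely, every such polynomial induces an element of $\E$. The map $\psi\mapsto\psi^\flat$ takes the pointwise Jordan product to the usual product. We set $|\psi|=\max_{\T^r}|\psi^\flat|$.

Fix $c\in\G_j$, $j<r$, and let $\E_c$ be the analogous space for $V_c$. Define $\rho:\E\to\E_c$ by $\rho\psi=\pi_c\circ\psi_{|V_c}$. Then
\[
(\rho\psi)^\flat(z_1,\ldots,z_j)=\psi^\flat(z_1,\ldots,z_j,0,\ldots,0).
\]

\begin{proposition}\label{pro:rho}
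\textup{(i)} Every homogeneous $\chi\in\E_c$ equals $\rho q$ for some $q\in\E$, homogeneous of the same degree, with $|q|\le3^r|\chi|$.

\textup{(ii)} Let $\psi_\alpha\in\E$. If $u=\sum_\alpha\psi_\alpha w_\alpha$ solves the level $j$ system, then every $\psi_\alpha$ is Fischer orthogonal to $\ker\rho$.
\end{proposition}

\begin{proof}
(i) Write $\chi^\flat=\sum_{S\subseteq\{2,\ldots,j\}}g_{|S|}(z_1;z_S)$, where the term of index $S$ collects the monomials containing exactly the variables $z_S$ among $z_2,\ldots,z_j$. Inclusion-exclusion and the maximum principle give $|g_s|\le2^s|\chi|$ on the torus. Take $q^\flat=\sum g_{|S|}(z_1;z_S)$, summed over all $S\subseteq\{2,\ldots,r\}$ with $|S|<j$.

(ii) Let $\sigma_i$ be the elementary symmetric functions of $z_2,\ldots,z_r$. The polynomials $q^\flat$ with $q\in\ker\rho$ form the ideal of $\C[z_1,\sigma_1,\ldots,\sigma_{r-1}]$ generated by $\sigma_j,\ldots,\sigma_{r-1}$. Moreover $Q_{i,1}^\flat=(r-1-i)!\,\sigma_i$. By \eqref{eq:orth}, every $q\in\ker\rho$ therefore satisfies
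\[
L_{q(\xi)}=\sum_{i\ge j}L_{q_i(\xi)}L_{Q_{i,1}(\xi)}
\]
for suitable $q_i\in\E$. Hence $q(\partial)u=0$.

Take components in an orthonormal basis $\{e_\beta\}$ of $V$, and put $B^\alpha_{\beta\gamma}=(q_\beta(\partial)\psi_{\alpha,\gamma})(0)$. The equation $(q(\partial)u)(0)=0$ reads
\[
\sum_\alpha\sum_{\beta,\gamma}B^\alpha_{\beta\gamma}L_{e_\beta}L_{e_\gamma}w_\alpha=0.
\]
The matrix $B^\alpha$ commutes with $K$, so it is a linear element of $\E$. It thus has the form $x\mapsto sx+s't(x)1$, and it is symmetric. By \eqref{eq:L}, the inner sum is left multiplication by $\sum B^\alpha_{\beta\gamma}e_\beta\circ e_\gamma$. This is a constant element of $\E$, hence a multiple of $1$, and its trace is $\operatorname{tr}B^\alpha=\langle\psi_\alpha,q^*\rangle$.

We get $\sum_\alpha\langle\psi_\alpha,q^*\rangle w_\alpha=0$. The claim follows because $\ker\rho$ is invariant under $q\mapsto q^*$.
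\end{proof}

\section{Higher rank Fueter Theorem}\label{sec:main}

Until Theorem \ref{teo:unique} we assume that $d=2k$ is even and $1\le j\le r-1$. We set
\[
C_j=(-1)^{j(r-j)k}\binom rj\binom{rk}{jk}^{-1}.
\]
The first result holds for any simple Euclidean Jordan algebra $V$ with even Peirce constant, the exceptional one included.

\begin{theorem}[Reciprocity formula]\label{teo:reciprocity}
For $c\in\G_j$, let $\varphi_c$ be a polynomial on $V_c$, such that $\varphi_c\circ\pi_c$ has bounded degree and depends continuously on $c$. Assume that $u\in\PP$ satisfies
\begin{equation}\label{eq:spectral}
u\Big(\sum_{i=1}^r\zeta_ic_i\Big)=\sum_{I\subseteq[r],\ |I|=j}\varphi_{c_I}\Big(\sum_{i\in I}\zeta_ic_i\Big)
\end{equation}
for every frame and every $\zeta\in\C^r$. Then
\begin{equation}\label{eq:reciprocity}
N(\partial)^{jk}u(x)=C_j\int_{\G_j}\big(N_c(\partial)^{rk}\varphi_c\big)(\pi_cx)\,dc.
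\end{equation}
\end{theorem}

We state its consequences before turning to the proof.

\begin{theorem}[Fueter Theorem of level $j$]\label{teo:fueter}
If $f\in\SL_j(\OO_D)$, then $N(\partial)^{jk}f$ is a slice function on $\OO_D$ and is monogenic of level $j$.
\end{theorem}

Together with \eqref{eq:minors}, this gives the higher rank form of polyharmonicity.

\begin{corollary}\label{cor:poly}
Every $f\in\SL_j(\OO_D)$ satisfies $\mu(\partial)N(\partial)^{jk}f=0$ for all minors $\mu$ of size $j+1$. In particular $N(\partial)^{jk+1}f=0$.\qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{teo:reciprocity}]
We pair both sides of \eqref{eq:reciprocity} with an arbitrary $q\in\PP_\m$. Let $q_c$ be the restriction of $q$ to $V_c$. The identity to be proved becomes
\begin{equation}\label{eq:paired}
\langle u,N^{jk}q\rangle=C_j\int_{\G_j}\langle\varphi_c,N_c^{rk}q_c\rangle\,dc.
\end{equation}
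By (P1), (P2) and \eqref{eq:pochhammer}, it is enough to prove that
\begin{equation}\label{eq:shilov}
\langle u,N^{jk}q\rangle_\Sigma=C_j\int_{\G_j}\langle\varphi_c,N_c^{rk}q_c\rangle_{\Sigma_c}\,dc.
\end{equation}
Indeed, if $m_{j+1}>0$, then $q_c=0$ and \eqref{eq:shilov} makes both sides of \eqref{eq:paired} vanish. If $m_{j+1}=0$, then \eqref{eq:paired} is \eqref{eq:shilov} multiplied by the number \eqref{eq:pochhammer}.

We compute the left side of \eqref{eq:shilov} by (P3). The $\binom rj$ terms of \eqref{eq:spectral} give equal contributions, so we consider $I=[j]$. Put $c=c_{[j]}$ and $\zeta=(z,y)\in\T^j\times\T^{r-j}$, and write $q(z,y)$ for $q(\sum\zeta_ic_i)$. On the torus, $|z_a-y_b|^2=-\bar z_ay_b(1-z_a\bar y_b)^2$. Therefore
\[
\Big(\prod_i\bar\zeta_i\Big)^{jk}W_r(\zeta)
=(-1)^{j(r-j)k}\Big(\prod_a\bar z_a\Big)^{rk}W_j(z)\,W_{r-j}(y)\prod_{a,b}(1-z_a\bar y_b)^{2k}.
\]
The exponent $jk$ has cancelled exactly the factor $(\prod_by_b)^{jk}$.

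The function $\varphi_c(\sum z_ac_a)$ does not depend on $y$, and $\overline{q(z,y)}\prod(1-z_a\bar y_b)^{2k}$ is a polynomial in $\bar y$. The weight $W_{r-j}$ is invariant under the rotations $y\mapsto e^{\sqrt{-1}\theta}y$. Hence only the constant term of this polynomial survives the integration in $y$, and
\[
\int_{\T^{r-j}}\overline{q(z,y)}\prod_{a,b}(1-z_a\bar y_b)^{2k}\,W_{r-j}(y)\,dy=Z_{r-j}\,\overline{q(z,0)}.
\]
It follows that $\langle u,N^{jk}q\rangle_\Sigma$ is the mean over frames of
\[
(-1)^{j(r-j)k}\binom rj\frac{Z_{r-j}}{Z_r}\int_{\T^j}\Big(\varphi_c\,\overline{N_c^{rk}q_c}\Big)\Big(\sum_az_ac_a\Big)W_j(z)\,dz.
\]
The stabilizer of $c$ in $K$ acts on $V_c$ by automorphisms and is transitive on its frames. So, for given $c$, the frame $(c_1,\ldots,c_j)$ of $V_c$ has the invariant distribution. Applying (P3) in $V_c$, and using $Z_jZ_{r-j}/Z_r=\binom{rk}{jk}^{-1}$, we obtain \eqref{eq:shilov}.
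\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:fueter}]
After expanding the stem function in the basis $\{w_\alpha\}$, we may assume that $f=\I_j(F)w$, with $F$ scalar and $w\in\Aa$.

First let $F$ be a polynomial with complex coefficients. For $c\in\G_j$, let $\varphi_c\in\E_c$ be the map with $\varphi_c^\flat=F$. Formula \eqref{eq:induced} says that the components of $\I_j(F)$ and $\varphi_c$ satisfy \eqref{eq:spectral}. Hence
\begin{equation}\label{eq:radon}
N(\partial)^{jk}\I_j(F)=C_j\int_{\G_j}\big(N_c(\partial)^{rk}\varphi_c\big)\circ\pi_c\,dc.
\end{equation}
By Proposition \ref{pro:planewave}, $N(\partial)^{jk}f$ solves the level $j$ system. Since $N(\partial)$ commutes with $K$, we also have $N(\partial)^{jk}\I_j(F)=\I_r(U)$, where, for a fixed frame,
\[
U(\lambda)=\Big(\big(N(\partial)^{jk}\I_j(F)\big)\big(\textstyle\sum\lambda_ic_i\big)\,\Big|\,c_1\Big).
\]

For general $F$, the last formula defines a holomorphic function $U$ on $D^r$, symmetric in the last $r-1$ variables. It is a stem function, because the construction commutes with conjugation with respect to $V$. The differential equations and the identity $N(\partial)^{jk}\I_j(F)=\I_r(U)$ pass to the limit by (S1).
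\end{proof}

\subsection{The inverse theorem}

\begin{theorem}\label{teo:inverse}
Let $D=\{|z-x_0|<R\}$, with $x_0\in\R$ and $0<R\le\infty$. For every $u\in\M_j(\OO_D)\cap\SL_r(\OO_D)$ there is a unique stem function $F$ of level $j$, divisible by $\prod_{a=1}^j(z_a-x_0)^{rk}$, such that $N(\partial)^{jk}\I_j(F)=u$.
\end{theorem}

\begin{corollary}
The slice polynomials that are monogenic of level $j$ have Hilbert series
\[
\frac{\dim\Aa}{(1-T)\prod_{i=1}^{j-1}(1-T^i)}.
\]
In particular, the $r-1$ Fueter maps on $M$ have distinct images. Moreover, $N(\partial)^{jk}$ is the only power of $N(\partial)$ that maps $\SL_j(M)$ into $\M_j(M)$ without vanishing on it.
\end{corollary}

\begin{proof}
The series counts the polynomial stem functions of level $j$. The last claim holds because $N(\partial)$ annihilates $\M_j$, while on $\SL_j(M)$ we have $N(\partial)^{jk}\ne0$ and $N(\partial)^{jk+1}=0$.
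\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:inverse}]
By a translation, assume $x_0=0$. Fix $c\in\G_j$. Let $\varphi\in\E_c$ and $q\in\E$, and pair \eqref{eq:radon} with $q$. By equivariance the integrand is constant, and we get
\begin{equation}\label{eq:key}
\big\langle N(\partial)^{jk}\I_j(\varphi^\flat),q\big\rangle=C_j\big\langle\varphi,N_c^{rk}\rho q\big\rangle.
\end{equation}
Note that $(N_c^{rk}\chi)^\flat=(z_1\cdots z_j)^{rk}\chi^\flat$ for $\chi\in\E_c$.

\emph{Uniqueness.} By Taylor expansion at $0$ and by (S2), it suffices to consider a scalar homogeneous $F=\varphi^\flat$, with $\varphi=N_c^{rk}\chi$ and $N(\partial)^{jk}\I_j(F)=0$. Choosing $q$ with $\rho q=\chi$ in \eqref{eq:key} gives $\langle\varphi,\varphi\rangle=0$.

\emph{Existence for homogeneous polynomials.} Let $\psi\in\E$ be homogeneous of degree $m$ and Fischer orthogonal to $\ker\rho$. By (P1), $\E=\bigoplus\E_\m$, where $\E_\m=\E\cap(\PP_\m\otimes V)$, and $\ker\rho$ is the sum of its intersections with the $\E_\m$. Write $\psi=\sum\psi_\m$ and put
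\[
\psi'=\sum_\m\frac{(\nu)_\m}{(\nu)_{\m+jk}}\,\psi_\m.
\]
By (P2), $\psi'$ is orthogonal to $\ker\rho$ for $\langle\,,\rangle_\Sigma$. The coefficients lie in $(0,1]$, so $\|\psi'\|_\Sigma\le\|\psi\|_\Sigma$. Since $\rho$ is onto, there is a homogeneous $\chi\in\E_c$ of degree $m$ such that
\begin{equation}\label{eq:riesz}
C_j\langle\chi,\rho q\rangle_{\Sigma_c}=\langle\psi',q\rangle_\Sigma\qquad\text{for all }q\in\E.
\end{equation}

Let $\varphi=N_c^{rk}\chi$ and $q\in\E_\m$. If $m_{j+1}=0$, then \eqref{eq:key}, (P2), \eqref{eq:pochhammer} and \eqref{eq:riesz} give
\[
\big\langle N(\partial)^{jk}\I_j(\varphi^\flat),q\big\rangle
=C_j(\nu_c)_{\m+rk}\langle\chi,\rho q\rangle_{\Sigma_c}
=(\nu)_{\m+jk}\langle\psi',q\rangle_\Sigma=\langle\psi,q\rangle.
\]
If $m_{j+1}>0$, then $\rho q=0$ and both ends of this chain vanish. Therefore $N(\partial)^{jk}\I_j(\varphi^\flat)=\psi$.

\emph{An estimate.} Take in \eqref{eq:riesz} the extension $q$ of $\chi$ given by Proposition \ref{pro:rho}(i). Since $\|\cdot\|_\Sigma\le\sqrt r\,|\cdot|$ on $\E$, we get
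\[
|C_j|\,\|\chi\|^2_{\Sigma_c}\le r3^r|\psi|\,|\chi|.
\]
The homogeneous polynomials of degree $m$ on $V_c$ form a space of dimension at most $(1+m)^{\dim V}$, invariant under a compact group that is transitive on $\Sigma_c$. Its reproducing kernel is therefore constant on the diagonal of $\Sigma_c$, equal to that dimension. Hence $|\chi|^2\le(1+m)^{\dim V}\|\chi\|^2_{\Sigma_c}$, and
\begin{equation}\label{eq:estimate}
|\chi|\le r3^r|C_j|^{-1}(1+m)^{\dim V}|\psi|.
\end{equation}

\emph{Existence in general.} Let $u=\I_r(U)$ and expand $U=\sum_{m,\alpha}\psi_{m,\alpha}^\flat w_\alpha$, with $\psi_{m,\alpha}\in\E$ homogeneous of degree $m$. As $U$ is holomorphic on $D^r$, we have $\limsup_m|\psi_{m,\alpha}|^{1/m}\le1/R$. Each homogeneous term of $u$ solves the level $j$ system. By Proposition \ref{pro:rho}(ii), the construction above applies to every $\psi_{m,\alpha}$ and yields $\chi_{m,\alpha}$. By \eqref{eq:estimate}, the series
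\[
F=(z_1\cdots z_j)^{rk}\sum_{m,\alpha}\chi_{m,\alpha}^\flat w_\alpha
\]
converges locally uniformly on $D^j$, and $N(\partial)^{jk}\I_j(F)=u$. The function $\overline{F(\bar z)}$ has the same properties. By uniqueness it equals $F$, so $F$ is a stem function.
\end{proof}

\subsection{Slice-regular functions}

At level one the Fueter map has an explicit kernel, which lets us invert it on arbitrary domains. Put $\gamma=(-1)^{(r-1)k}\,k!\,((r-1)k)!$.

\begin{theorem}\label{teo:levelone}
For $f=\I_1(F)\in\SL_1(\OO_D)$,
\begin{equation}\label{eq:integral}
N(\partial)^kf(x)=\frac{\gamma}{2\pi\sqrt{-1}}\oint(z-x)^{-1}N(z-x)^{-k}F(z)\,dz.
\end{equation}
If $D$ is connected, the sequence
\[
0\longrightarrow\Big\{\sum_{m<rk}x^ma_m\Big\}\longrightarrow\SL_1(\OO_D)
\xrightarrow{\ N(\partial)^k\ }\M_1(\OO_D)\cap\SL_r(\OO_D)\longrightarrow0
\]
is exact.
\end{theorem}

\begin{proof}
Apply (P4) with $p=N^k$. Differentiate at $s=0$, take the gradient, and replace $x$ by $z-x$. The result is
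\begin{equation}\label{eq:kernel}
N(\partial)^k(z-x)^{-1}=\gamma\,(z-x)^{-1}N(z-x)^{-k},
\end{equation}
which gives \eqref{eq:integral}. Thus $N(\partial)^kf=\I_r(U)$, where for distinct $\lambda_i$
\begin{equation}\label{eq:residues}
U(\lambda)=\gamma\sum_{i=1}^r\operatorname*{Res}_{z=\lambda_i}\frac{F(z)}{(z-\lambda_1)\prod_{l=1}^r(z-\lambda_l)^k}.
\end{equation}
On the diagonal, the contour integral gives $U(z,\ldots,z)=\gamma F^{(rk)}(z)/(rk)!$. With (S2), this identifies the kernel.

Now let $u=\I_r(U)\in\M_1(\OO_D)$. Theorem \ref{teo:inverse} provides, on a small disc around a real point of $D$, a function $F$ for which \eqref{eq:residues} holds. Its derivative of order $rk$ is a multiple of $U(z,\ldots,z)$, which is holomorphic on $D$. So $F$ continues to the universal cover $\widetilde D$, and any two of its branches differ by a polynomial $p$.

The points of $\widetilde D^r$ with pairwise distinct projections form a connected set. Hence \eqref{eq:residues} holds with an arbitrary choice of branch at each $\lambda_i$. Changing the branch at $\lambda_2$ alone, we find
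\[
\operatorname*{Res}_{z=\lambda_2}\frac{p(z)}{(z-\lambda_1)\prod_l(z-\lambda_l)^k}=0
\]
for $\lambda$ in an open set, and therefore identically. As a rational function of $\lambda_1$, this residue has at $\lambda_2$ the leading term
\[
\binom{-k-1}{k-1}(\lambda_2-\lambda_1)^{-2k}\,p(\lambda_2)\prod_{l\ge3}(\lambda_2-\lambda_l)^{-k}.
\]
Thus $p=0$. It follows that $F$ is a single-valued stem function on $D$, and $N(\partial)^k\I_1(F)=u$.
\end{proof}

The next theorem shows that neither the operator nor the parity assumption can be changed. Here $d$ is arbitrary.

\begin{theorem}\label{teo:unique}
Let $P\in\PP$, and assume that $P(\partial)x^m$ solves the level one system for every $m\ge0$.
\begin{itemize}
\item[(i)] If $d$ is odd, then $P(\partial)$ annihilates all slice-regular functions.
\item[(ii)] If $d$ is even, there is $P_1\in\PP$ such that $P(\partial)f=P_1(\partial)N(\partial)^{d/2}f$ for all slice-regular functions $f$.
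\end{itemize}
\end{theorem}

\begin{proof}
The hypothesis passes to the homogeneous parts of $P$, so let $P$ be homogeneous. Let $\mu$ be a minor of size two. By \eqref{eq:minors}, $\mu(\partial)P(\partial)$ annihilates all powers of $x$. It then annihilates $(z-x)^{-1}$, and also $x^{-1}$, which is the gradient of $\log N$. So $\mu(\partial)P(\partial)\log N$ is constant and homogeneous of negative degree. Therefore $P$ belongs to
\[
\mathcal J=\{p\in\PP:\mu(\partial)p(\partial)\log N=0\text{ for all minors $\mu$ of size two}\}.
\]
The structure group preserves the space of minors and changes $\log N$ by constants. By (P1), $\mathcal J$ is a sum of spaces $\PP_\m$. It remains to show that if $\PP_\m\subseteq\mathcal J$, then either $\PP_\m$ annihilates all slice-regular functions, or $d$ is even and $\PP_\m\subseteq N^{d/2}\PP$.

Fix a frame and an index $l\ge2$, and put $c=c_1+c_l$. The polynomial $N_c\circ\pi_c$ is a minor of size two, obtained by differentiating $N$ along the other $r-2$ idempotents. Its operator differentiates only along $V_c$, so we may work on the points $x=y+(1-c)$, $y\in V_c$. Write $y=y_1c_1+y_lc_l+y'$, with $y'$ orthogonal to $c_1$ and $c_l$. Then
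\[
N_c(y)=y_1y_l-\tfrac12(y'|y'),\qquad N_c(\partial)=\partial_{y_1}\partial_{y_l}-\tfrac12\Delta_{y'},
\]
and a direct computation gives
\begin{equation}\label{eq:ranktwo}
N_c(\partial)\big(y_l^{\,h}N_c^{-s}\big)=s(s-h-k)\,y_l^{\,h}N_c^{-s-1}.
\end{equation}
Taking $h=0$ and differentiating at $s=0$, we get $N_c(\partial)\log N_c\ne0$. Hence $\m\ne0$.

By (P4), there is a constant $a_\m$ with $p(\partial)\log N=a_\m\,p(x^{-1})$ for all $p\in\PP_\m$. If $a_\m=0$, then $\PP_\m$ annihilates $(z-x)^{-1}$, and so every slice-regular function. If $a_\m\ne0$, then $N_\m(x^{-1})$ is annihilated by the minors of size two. At $x=y+(1-c)$ this function equals $y_l^{\,m_1-m_l}N_c(y)^{-m_1}$. From \eqref{eq:ranktwo} we get $m_1(m_l-k)=0$. Therefore $m_2=\cdots=m_r=k$. In this case $k$ is an integer and $\PP_\m\subseteq N^k\PP$.
\end{proof}

\subsection{Examples}

\subsubsection{Quaternionic matrices}
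Let $M=\Aa$ be the algebra of $n\times n$ matrices $x=(x_{pq})$ over $\hh$. Then $r=2n$, $d=2$, and $N$ is the Study determinant. Let $h_i(x)$ be the complete symmetric functions of the eigenvalues. Formula \eqref{eq:integral} gives
\[
N(\partial)x^m=-(2n-1)!\sum_{i=0}^{m-2n}h_{m-2n-i}(x)\,x^i.
\]
For $n=1$ these are the classical formulas $\Delta x^2=-4$, $\Delta x^3=-4(t(x)+x)$, and so on. For $n>1$ we obtain regular functions of several quaternionic variables in the sense of \cite{Pertici}. Let $\dibar_{x_{pq}}$ be the Cauchy-Riemann-Fueter operator in the entry $x_{pq}$.

\begin{corollary}\label{cor:several}
Let $f\in\SL_1(\OO_D)$ and $u=(u_{ql})=N(\partial)f$. Then $u$ is harmonic in each entry of $x$, and
\[
\dibar_{x_{1q}}u_{ql}=\cdots=\dibar_{x_{nq}}u_{ql}=0\qquad\text{for all }q,l.
\]
\end{corollary}

\begin{proof}
Identify $\Aa_\C$ with the complex $2n\times2n$ matrices, divided into $2\times2$ blocks. Quaternionic conjugation becomes the adjugate of a block. The operator $\dibar_{x_{pq}}$ has symbol $2\operatorname{adj}(\xi_{qp})$, and the Laplacian in $x_{pq}$ has symbol $4\det\xi_{qp}$.

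By (S1) and \eqref{eq:radon}, it suffices to consider $u=g((x|c))\,ca$, with $g$ a scalar polynomial, $c\in\G_1$ and $a\in\Aa$. The matrix $c$ has rank one, with blocks $c_{qp}=\alpha_q\beta_p^T$ for some $\alpha_q,\beta_p\in\C^2$. Hence $\det c_{qp}=0$ and $\operatorname{adj}(c_{qp})\alpha_q=0$. Since the columns of $(ca)_{ql}$ are multiples of $\alpha_q$, the claims follow.
\end{proof}

\subsubsection{Clifford algebras}
For even $n$, the Clifford algebra $\R_n$ is central simple, of rank $r=2^{n/2}$. Its paravector subspace has odd Peirce constant $n-1$, so Theorem \ref{teo:unique} excludes a Fueter map with constant coefficients there. On $M=\R_n$, instead, $d=2$. We get $2^{n/2}-1$ Fueter Theorems, given by the operators $N(\partial),N(\partial)^2,\ldots,N(\partial)^{r-1}$. The last one parametrizes all the entire slice solutions of the single equation $\partial^\#u=0$.

The same holds on any simple real alternative algebra other than $\R$ and $\C$. Such an algebra is central simple and associative ($d=2$), or an octonion algebra ($d=6$), or the complexification of one of these. In the last case we take a real form as $M$, and the identities extend holomorphically to $\Aa=M\oplus\sqrt{-1}M$.

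\subsubsection{Octonions}
For $M=\oo$ we have $r=2$ and $k=3$, and Theorem \ref{teo:fueter} is the Dentoni-Sce Theorem for the operator $\Delta^3$. The algebra $V$ of Hermitian $3\times3$ octonionic matrices has $r=3$ and $k=4$. It is not contained in an alternative algebra, but Theorem \ref{teo:reciprocity} applies to it. The proofs of Proposition \ref{pro:planewave} and Theorem \ref{teo:fueter} also apply to scalar stem functions, with \eqref{eq:orth} replaced by $V_{1-c}\circ V_c=0$. We obtain two exceptional Fueter Theorems:
\[
Q_{1,a}(\partial)\circ N(\partial)^4\I_1(F)=0\quad(a\in V),\qquad
\partial^\#\circ N(\partial)^8\I_2(F)=0,
\]
where the operators act through the Jordan product.

\end{document}
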